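\documentclass[prl,twocolumn,amssymb,amsmath]{revtex4}
\begin{document}

\title{The Sharp Limit on Raising Correlative Capacity by Local Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The separable correlative capacity of a set of marginals is the largest total correlation of a separable state compatible with them. Partovi proved that it is an LOCC monotone on pure states of qubits and conjectured the same in all dimensions. We show that the conjecture fails in every other system of $N\geq 3$ parties, and we determine by how much: the supremum of the increase, over all dimensions, is exactly $(N-1)\ln[N/(N-1)]$, less than one nat. The bound follows from an explicit entanglement monotone that equals the capacity for qubits and approximates it optimally in general. We also obtain a sharp reverse of the supermodularity of entropy under majorization, and a single separable state within two bits of optimal for every subset of the parties.
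\end{abstract}

\maketitle

The parts of a composite system do not determine the whole, but they limit how strongly it can be correlated. In quantum mechanics the limit depends on whether entanglement is allowed. A separable state is at least as disordered as each of its parts \cite{NK}, whereas an entangled state with the same parts may be pure. It is natural to ask whether the two situations are linked, so that the correlations which the parts could support without entanglement measure the entanglement they actually share. A basic requirement on such a measure is that it should not grow under local operations and classical communication (LOCC) \cite{Vid}.

Partovi \cite{Par} constructed the least disordered separable state with given marginals. He showed that its total correlation is an LOCC monotone when the marginals are those of a pure state of qubits, and conjectured that the restriction to qubits can be dropped. The corresponding problem for classically correlated states has since been studied as minimum-entropy coupling. Its optimum lies within one nat of the separable one \cite{CGV,Li,Com,CKQ}, and approximation schemes are known \cite{PTAS}. In a related line of work, the supermodularity of entropy under majorization \cite{CV} has recently been extended and strengthened \cite{Sup}. We know of no earlier resolution of the conjecture, and of no dimension-independent upper bound on the supermodularity gap.

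In this Letter we settle the conjecture and replace it by a sharp theorem valid in all dimensions. We first list the systems for which it holds. We then construct a monotone that differs from the capacity by less than
\begin{equation}
c_N=(N-1)\ln\frac{N}{N-1}<1 ,
\end{equation}
and exhibit deterministic protocols that raise the capacity by amounts arbitrarily close to $c_N$. Finally, we use these results to study the optimization of all subsystems at once. Logarithms are natural and dimensions are finite throughout.

Let $\lambda^1,\ldots,\lambda^N$, $N\geq2$, be the marginal spectra, in descending order and padded with zeros to a common length $d\geq2$. Write $T_\lambda(j)=\sum_{i>j}\lambda_i$ for the tails of a spectrum, and $T_a$ for those of $\lambda^a$. The majorization relation $\lambda\prec\mu$ means that $T_\lambda(j)\geq T_\mu(j)$ for all $j$. The infimum $\Lambda$ of the marginal spectra is the probability vector with tails
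\begin{equation}
T_\Lambda(j)=\max_a T_a(j). \label{inf}
\end{equation}
By Theorem 1 of Ref.~\cite{Par}, the spectrum of every separable state with these marginals is majorized by $\Lambda$, and $\Lambda$ is attained. The largest total correlation $\sum_aS(\rho^a)-S(\rho)$ of such a state is therefore
\begin{equation}
C_s=\sum_a H(\lambda^a)-H(\Lambda),
\end{equation}
where $S$ and $H$ are the von Neumann and Shannon entropies. We write $C_c\leq C_s$ for the maximum over classically correlated states, i.e., over joint probability distributions with marginals $\lambda^a$. For a pure state $\psi$, these quantities refer to the marginals of $\psi$. A function $F$ is a monotone if $F(\psi)\geq\sum_ip_iF(\psi_i)$ whenever LOCC produces pure states $\psi_i$ from $\psi$ with probabilities $p_i$.

We begin with a qutrit and two qubits. Let $|B_{1,2}\rangle=(|00\rangle\pm|11\rangle)/\sqrt2$ and $|B_3\rangle=(|01\rangle+|10\rangle)/\sqrt2$, and consider
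\begin{align}
|\psi\rangle&=\tfrac{\sqrt3}{2}|1\rangle|B_1\rangle+\tfrac1{\sqrt8}\big(|2\rangle|B_2\rangle+|3\rangle|B_3\rangle\big),\nonumber\\
|\psi'\rangle&=\tfrac{\sqrt3}{2}|1\rangle|B_1\rangle+\tfrac12|2\rangle|B_2\rangle .
\end{align}
Measure the qutrit of $\psi$ with the operators $|1\rangle\langle1|/\sqrt2+|k\rangle\langle k|$, $k=2,3$. Outcome 2 gives $\psi'$. After outcome 3, exchange the qutrit levels 2 and 3 and apply a Hadamard gate to each qubit. These gates fix $B_1$ and send $B_3$ to $B_2$, so the result is again $\psi'$.

The qubits are maximally mixed in both states. The qutrit spectrum changes from $(\frac34,\frac18,\frac18)$ to $(\frac34,\frac14)$, and $\Lambda$ changes from $(\frac12,\frac38,\frac18)$ to $(\frac12,\frac12)$. Hence
\begin{equation}
C_s(\psi')-C_s(\psi)=\tfrac38\ln\tfrac43>0 .
\end{equation}
Further parties in pure states do not affect $C_s$, so the example embeds in any larger system. On the other hand, $C_s$ is the entropy of entanglement when $N=2$, and it is a monotone for qubits \cite{Par}. We thus have

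\textit{Theorem 1. For $N$ parties, each of dimension at least two, $C_s$ is an LOCC monotone if and only if $N=2$ or all the parties are qubits.}

To see how large the violation can be, we resolve the entropy into contributions from different scales. For $0\leq t\leq1$ define
\begin{equation}
K_\lambda(t)=\sum_j\min(\lambda_j,t)-t=\min_{j\geq0}\,[T_\lambda(j)+(j-1)t]. \label{K}
\end{equation}
The minimum is attained at $j$ when $\lambda_{j+1}\leq t\leq\lambda_j$, with $\lambda_0=1$. The function $K_\lambda$ is concave, vanishes at $t=0$, and is nondecreasing on $[0,\lambda_1]$. Since $T_\lambda(j)=\max_t[K_\lambda(t)-(j-1)t]$, the relation $\lambda\prec\mu$ is equivalent to $K_\lambda\geq K_\mu$. Direct integration gives $H(\lambda)=\int_0^1K_\lambda(t)\,dt/t$. Writing $K_a$ for $K_{\lambda^a}$, we introduce
\begin{align}
H_*&=\int_0^1\max_aK_a(t)\,\frac{dt}{t},\nonumber\\
E&=\sum_aH(\lambda^a)-H_*=\int_0^1\min_b\sum_{a\neq b}K_a(t)\,\frac{dt}{t}. \label{E}
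\end{align}
The maximum in $H_*$ occurs, up to the term $t$, in the analysis of greedy couplings by Compton \textit{et al.} \cite{CKQ}.

Across any bipartite cut, each tail of the Schmidt spectrum is nonincreasing on average under LOCC \cite{Vid,JP}. Thus every $T_a(j)$ is a monotone. Sums and minima of monotones are monotones, as is a monotone plus a constant; the step involving a minimum is the one used in Theorem 3 of Ref.~\cite{Par}. Equations (\ref{K}) and (\ref{E}) then show that $E$ is a monotone.

Because $K_a\leq K_\Lambda$, we have $\max_aH(\lambda^a)\leq H_*\leq H(\Lambda)$. Equivalently, $C_s\leq E\leq f$, where $f=\sum_aH(\lambda^a)-\max_aH(\lambda^a)$ is the monotone of Ref.~\cite{Par}. All three coincide if the spectra are totally ordered by majorization, as they are for qubits.

In general, however, $f$ is arbitrarily far from $C_s$. Take two independent pairs of parties, one maximally entangled in dimension $n$, the other with one Schmidt weight $\frac12$ and $n^2$ weights $1/(2n^2)$. The largest marginal entropy is $\ln 2n$. The first pair has $K=1-t$ on $[1/n,1]$ and the second has $K=\frac12$ on $[1/(2n^2),\frac12]$, so $H_*\geq\frac32\ln n-1$ and $f-C_s$ diverges with $n$. We next show that, by contrast,
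\begin{equation}
\Delta=E-C_s=\int_0^1\big[K_\Lambda(t)-\max_aK_a(t)\big]\frac{dt}{t} \label{Delta}
\end{equation}
is always less than $c_N$.

For $j=1,\ldots,d$, choose a party $a_j$ attaining the maximum in Eq.~(\ref{inf}), and put $\tau_j=\lambda^{a_j}_{j+1}$, with $\tau_d=0$. Comparing the tails at $j-1$, $j$, and $j+1$ gives
\begin{equation}
\Lambda_{j+1}\leq\tau_j\leq\lambda^{a_j}_j\leq\Lambda_j .
\end{equation}
Thus $\tau_1\geq\cdots\geq\tau_d$. By Eq.~(\ref{K}), $K_{a_j}$ and $K_\Lambda$ take the same value $g_j$ at $\tau_j$, where $K_\Lambda$ has a supporting line of slope $j-1$. Note that $g_1=1-\Lambda_1$ and $g_d=0$. For $t\geq\tau_1$, both $K_{a_1}$ and $K_\Lambda$ equal $\min(\Lambda_1,t)+1-\Lambda_1-t$, so the integrand in Eq.~(\ref{Delta}) vanishes. On $[0,\tau_1]$, $K_\Lambda$ and all the $K_a$ are nondecreasing, because $\tau_1\leq\Lambda_1\leq\lambda^a_1$.

For $j<d$, let $j'$ be the first index after $j$ with $a_{j'}=a_j$, or $j'=d$ if there is none. In either case $K_{a_j}(\tau_{j'})=g_{j'}$. Define the nonnegative numbers
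\begin{equation}
w_j=g_j-g_{j+1},\qquad y_j=g_{j+1}-g_{j'} .
\end{equation}
The $w_j$ sum to $g_1$. The terms $w_j+y_j=g_j-g_{j'}$ belonging to any one party telescope to at most $g_1$. Consequently,
\begin{equation}
Y=\sum_jy_j\leq(N-1)g_1. \label{Y}
\end{equation}
This is the only place where the number of parties enters.

Now take an interval $[\tau_{j+1},\tau_j]$ of length $\delta_j>0$ and write $t=\tau_{j+1}+z\delta_j$, so that $dt/t\leq dz/z$. Let $\chi=g_{j+1}+w_jz$ be the chord of $K_\Lambda$ on this interval. We have $K_{a_{j+1}}(t)\geq g_{j+1}$. We also have $K_{a_j}(\tau_{j+1})\geq g_{j'}$, and concavity then gives $K_{a_j}(t)\geq g_j-(w_j+y_j)(1-z)$. Together these imply
\begin{equation}
\chi-\max_aK_a\leq\min[\,w_jz,\;y_j(1-z)\,]. \label{below}
\end{equation}
The supporting lines at the two ends have slopes $j$ and $j-1$. The chord therefore has slope $j-1+\theta_j$ with $0\leq\theta_j\leq1$, and
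\begin{equation}
K_\Lambda-\chi\leq\delta_j\min[\,(1-\theta_j)z,\;\theta_j(1-z)\,]. \label{above}
\end{equation}
Both bounds are integrated by means of
\begin{equation}
\int_0^1\min[wz,\,y(1-z)]\,\frac{dz}{z}=y\ln\Big(1+\frac wy\Big),
\end{equation}
where the right side is read as zero if $y=0$.

The contribution of Eq.~(\ref{above}) is at most $\delta_j\theta_j\ln(1/\theta_j)\leq\delta_j/e$, and $\sum_j\delta_j=\tau_1\leq\Lambda_1$. By concavity of the logarithm, the contributions of Eq.~(\ref{below}) add up to at most $Y\ln(1+g_1/Y)$. This expression increases with $Y$, so by Eq.~(\ref{Y}) it is at most $c_Ng_1$. Since $c_N\geq\ln2>1/e$, we conclude that
\begin{equation}
\Delta\leq c_N(1-\Lambda_1)+\Lambda_1/e<c_N .
\end{equation}

The same monotone controls the classical capacity, by an argument of Ref.~\cite{CKQ} that we recall. Build a joint distribution by repeatedly removing, from the largest remaining entry of every spectrum, the smallest of these $N$ entries. The weights $x_i$ so removed are nonincreasing. When they first drop to $t$ or below, some party $a$ has no remaining entry above $t$. Hence $\sum_{x_i\leq t}x_i\leq\max_aK_a(t)+t$. Integration against $dt/t$ gives $H(x)\leq H_*+1$, i.e., $C_c\geq E-1$. We summarize these results as

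\textit{Theorem 2. The quantity $E$ of Eq.~(\ref{E}) is an LOCC monotone for pure states of any number of parties and any dimensions. It equals $C_s$ for qubits, and in general}
\begin{equation}
C_s\leq E<C_s+c_N,\qquad C_c\leq E\leq C_c+1 .
\end{equation}
\textit{In particular, LOCC raises the average of $C_s$ by less than $c_N$, and that of $C_c$ by at most one nat.}

Is $c_N$ the true limit? To show that it is, we first construct spectra $\lambda^a\prec\mu^a$ whose capacities differ by nearly $c_N$, and then realize the change by LOCC. The preceding proof suggests that the parties should take turns attaining the maximum in Eq.~(\ref{E}), at widely separated scales.

Fix an integer $R\geq2N$ and divide a unit weight into $R$ equal slots, $s=1,\ldots,R$. For $2-N\leq k\leq R$, let block $k$ consist of those slots $s$ with $k\leq s\leq k+N-1$, and assign it to the party $a\equiv k \pmod N$. The blocks of each party partition the slots. Call block $k$ complete if it has $N$ slots, i.e., if $1\leq k\leq R-N+1$. Put
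\begin{equation}
m_k=[(N-1)R+1]R^{k+N},\qquad n_k=NR^{k+N+1},
\end{equation}
and let $r=n_k/m_k=NR/[(N-1)R+1]$.

To form $\lambda^a$, split every slot of each block $k$ of party $a$ into $m_k$ equal entries. To form $\mu^a$, do the same, except that in each complete block $k$ the first slot is split into $n_{k-1}$ equal entries and each of the others into $n_k$. Since $n_{k-1}+(N-1)n_k=Nm_k$, this replaces a uniform block by one of the same length and weight. Majorization is preserved under concatenation \cite{MO}, so $\lambda^a\prec\mu^a$. The entropy of each such vector is $\ln R$ plus the mean logarithm of the number of entries per slot. With $\beta=(R-N+1)/R$, we therefore find
\begin{equation}
\sum_a[H(\mu^a)-H(\lambda^a)]=\beta\Big[\ln\frac rR+(N-1)\ln r\Big]. \label{marg}
\end{equation}
For later use we tensor every spectrum with the uniform vector $u$ of an arbitrary length $U\geq1$. This leaves Eq.~(\ref{marg}) unchanged. We also abbreviate $h=\ln(RU)+R^{-1}\sum_{s=1}^R\ln m_s$.

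We need a lower bound on the entropy of the infimum $\Lambda$ of the vectors $\lambda^a\otimes u$. Their entries in block $k$ equal $v_k=1/(Rm_kU)$. Fix $1\leq k\leq R$, and let $J$ be the number of entries of $\Lambda$ exceeding $v_k$. By Eq.~(\ref{inf}), the $j$th entry of $\Lambda$ is at most the $j$th entry of some party. Hence
\begin{equation}
J\leq UN\sum_{l<k}m_l\leq\frac{UNm_k}{R-1}.
\end{equation}
The owner of block $k$ has weight exactly $(k-1)/R$ in entries exceeding $v_k$, and its spectrum majorizes $\Lambda$. The first $J$ entries of $\Lambda$ thus weigh at most
\begin{equation}
\frac{k-1}{R}+Jv_k\leq\frac{k-1}{R}+\frac{N}{R(R-1)} .
\end{equation}
Moreover $\Lambda_1\leq v_1$, since the owner of block 1 has no larger entry. As $v_k/v_{k+1}=R$, it follows that
\begin{align}
H(\Lambda)&\geq\ln\frac1{v_1}+\ln R\sum_{k=2}^R\Big[1-\frac{k-1}{R}-\frac{N}{R(R-1)}\Big]\nonumber\\
&=h-\frac{N\ln R}{R}. \label{low}
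\end{align}

For the vectors $\mu^a\otimes u$ we exhibit a joint distribution of low entropy. If $N\leq s\leq R-N+1$, split slot $s$ into $n_{s-1}$ equal parts. All blocks containing such a slot are complete, so every $\mu^a$ has $n_k$ entries there for some $k\leq s-1$, a divisor of $n_{s-1}$. Split each of the other $2(N-1)$ slots into $Nm_s$ equal parts. This number is divisible by every $m_k$ with $k\leq s$ and every $n_k$ with $k\leq s-1$, and it is at most $NRn_{s-1}$. The resulting vector $\nu$ refines every $\mu^a$. Hence $\nu\otimes u$ defines a joint distribution of the $\mu^a\otimes u$, of entropy at most
\begin{equation}
H(\nu\otimes u)\leq h+\ln\frac rR+\frac{2(N-1)\ln(NR)}{R}. \label{up}
\end{equation}
Combining Eqs.~(\ref{marg}), (\ref{low}), and (\ref{up}), and dropping the positive term $(1-\beta)\ln(R/r)$, we obtain
\begin{multline}
C_c(\{\mu^a\otimes u\})-C_s(\{\lambda^a\otimes u\})\\
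\geq\beta(N-1)\ln r-\frac{3N\ln(NR)}{R}. \label{gain}
\end{multline}
The right side does not depend on $U$ and tends to $c_N$ as $R\to\infty$.

It remains to find a pure state in which each party can change its own spectrum without disturbing the others. Let $d$ be a common length for all the $\lambda^a$ and $\mu^a$. On three registers define
\begin{align}
|\xi(\lambda)\rangle&=\sum_{i=1}^d\sqrt{\lambda_i}\,|i\rangle|\Phi_i\rangle,\nonumber\\
|\Phi_i\rangle&=2^{-d/2}\sum_{x\in\{0,1\}^d}(-1)^{x_i}|x\rangle|x\rangle .
\end{align}
The $\Phi_i$ are orthonormal and maximally entangled. The first register therefore has spectrum $\lambda$, while the other two are maximally mixed for every $\lambda$.

If $\lambda\prec\mu$, then $\lambda_i=\sum_\pi\gamma_\pi\mu_{\pi(i)}$ for some probabilities $\gamma_\pi$ on permutations \cite{MO}. As in the bipartite conversion protocol \cite{Nie}, measure the first register with the operators $\sum_i(\gamma_\pi\mu_{\pi(i)}/\lambda_i)^{1/2}|i\rangle\langle i|$, the sum running over the support of $\lambda$. Outcome $\pi$ leaves $\sum_i\sqrt{\mu_{\pi(i)}}\,|i\rangle|\Phi_i\rangle$. The first holder now relabels $i$ as $\pi(i)$, and the other two permute their bits so that $\Phi_i$ becomes $\Phi_{\pi(i)}$. This produces $\xi(\mu)$ with certainty.

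For $N\geq3$, give the three registers of $\xi(\lambda^a)$ to the parties $a$, $a+1$, $a+2 \pmod N$, and let $\psi$ be the product of these $N$ states. Its marginal spectra are $\lambda^a\otimes u$ with $U=4^d$. Deterministic LOCC converts it to a state $\psi'$ with marginal spectra $\mu^a\otimes u$. Since $C_c\leq C_s$, Eq.~(\ref{gain}) bounds the increase of both capacities from below. Together with Theorem 2, this gives

\textit{Theorem 3. For $N\geq3$, the supremum of the average increase of $C_s$ under LOCC, over all pure states of $N$ parties, is exactly $c_N$. It is approached by deterministic conversions and never attained. For both $C_s$ and $C_c$, the best bound independent of $N$ is one nat.}

For three parties the limit is $2\ln\frac32$, or about $1.17$ bits. Note that any monotone $F$ obeys $F(\psi)\geq F(\psi')$ in the above conversions. Hence $F-C_s$ cannot be confined to an interval shorter than $c_N$, and no monotone approximates the capacity more closely than $E$ in this sense.

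The bound on $\Delta$ is also sharp for two spectra. Indeed, Eq.~(\ref{gain}) holds for $N=2$ and $U=1$, and Eq.~(\ref{E}) gives $E(\{\lambda^a\})\geq E(\{\mu^a\})\geq C_c(\{\mu^a\})$. Thus $\Delta(\{\lambda^a\})$ tends to $c_2=\ln2$.

In this case $\Delta$ has a familiar meaning. The function $t+\min(K_1,K_2)$ is concave and piecewise linear, has nonnegative integer slopes, and rises from 0 to 1. It therefore equals $\sum_j\min(\omega_j,t)$, where $\omega_j$ is the length of the interval on which its slope is at least $j$. So $\omega$ is a probability vector with $K_\omega=\min(K_1,K_2)$, which makes it the supremum of $\lambda^1$ and $\lambda^2$ under majorization. Since $\max(K_1,K_2)=K_1+K_2-K_\omega$, we arrive at

\textit{Corollary 1. Any two probability vectors, with infimum $\Lambda$ and supremum $\omega$, satisfy}
\begin{equation}
0\leq H(\Lambda)+H(\omega)-H(\lambda^1)-H(\lambda^2)<\ln2 ,
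\end{equation}
\textit{and $\ln2$ cannot be replaced by a smaller constant.}

The left inequality is the supermodularity theorem of Cicalese and Vaccaro \cite{CV}.

We now return to the least disordered separable state itself. The construction of Ref.~\cite{Par} optimizes the whole system. Can one state also be optimal for each nonempty subset $X$ of the parties, so that $S(\sigma^X)=H(\Lambda^X)$, with $\Lambda^X$ the infimum of the spectra in $X$?

Take three parties $A$, $B$, $C$ with spectra $\omega$, $\lambda^1$, $\lambda^2$ as in Corollary 1. The optimal entropies of $AB$ and $AC$ are $H(\lambda^1)$ and $H(\lambda^2)$. For any separable $\sigma$ with these marginals, strong subadditivity \cite{LR} gives
\begin{align}
S(\sigma^{AB})+S(\sigma^{AC})&\geq S(\sigma^{ABC})+S(\sigma^A)\nonumber\\
&\geq H(\Lambda)+H(\omega).
\end{align}
At least one of the two pairs thus misses its optimum by $\Delta/2$, which can approach half a bit.

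A bounded loss nevertheless suffices for all subsets together. Following Knuth and Yao \cite{KY}, cut every eigenvalue into pieces of size $2^{-n}$ according to its binary expansion. Lay out the pieces of each party along $[0,1)$ in order of decreasing size, so that each is a dyadic interval. A uniformly random point then selects an eigenvalue for every party, and defines a classically correlated state $\sigma$ with the required marginals.

Dyadic intervals are nested or disjoint. The selections of the parties in $X$ are therefore determined by the shortest of their pieces containing the point, and these shortest pieces partition $[0,1)$. For party $a$, the pieces shorter than $2^{-n}$ fill a terminal interval of length at most $\sum_j\min(\lambda^a_j,2^{-n})$. If $a\in X$, this is at most the same sum for $\Lambda^X$. The terminal intervals of different parties are nested, so the entropy of the partition yields
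\begin{equation}
S(\sigma^X)\leq\ln2\sum_{n\geq0}\sum_j\min(\Lambda^X_j,2^{-n}).
\end{equation}
For $x=2^{-m-\theta}$ with integer $m\geq0$ and $0\leq\theta<1$, we have $\sum_{n\geq0}\min(x,2^{-n})=x(m+1+2^\theta)\leq x[2+\log_2(1/x)]$. This proves

\textit{Theorem 4. For any marginals, there is one classically correlated state $\sigma$ such that $H(\Lambda^X)\leq S(\sigma^X)\leq H(\Lambda^X)+2\ln2$ for every nonempty subset $X$. The constant $2\ln2$ cannot be lowered below $\frac12\ln2$, even for three parties and with all separable states allowed.}

For a single prescribed subset, the two-bit bound is due to Li \cite{Li} and was improved to one nat by Compton \cite{Com}. The content of Theorem 4 is that one state serves all subsets, and that some loss is then unavoidable.

We have not determined the best constant in Theorem 4, nor the exact limit on the increase of $C_c$ at fixed $N$, which lies between $c_N$ and $1$ for $N\geq3$. For the separable capacity the answer is complete. Beyond qubits and bipartite systems it is not an entanglement measure, but it always lies within $c_N$ of one, however large the local dimensions may be.

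\end{document}
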